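# Tilted vortices, eye tracks and localized translations of the (3+1)-dimensional rotating Euler–Boussinesq equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotating Euler–Boussinesq equations (BEs) are a basic model for vortices in the atmosphere and the ocean. Lou, Jia, Tang and Huang obtained planar vortices with arbitrary tracks, in which the whole fluid is translated with the vortex. We show that in the three-dimensional BEs each surface of constant angular velocity can be translated separately. Every balanced axisymmetric vortex thereby generates an infinite-dimensional family of exact, smooth, global, unsteady solutions, with the Coriolis force and stratification included. The family contains every horizontal flow with circular material isentropic contours that is at rest far away. It also contains compactly supported tilted vortices whose velocity perturbation has $H^s$ norm of exact order $|t|^{s-1}$, and time-periodic vortices whose axis follows any prescribed moving curve to any accuracy, without a background wind.

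## I. Introduction

Two basic questions about a tropical cyclone (TC) are how its eye moves and how it returns to the upright position after being tilted. Both concern unsteady, non-axisymmetric motion of a rotating stratified fluid, for which few exact solutions are available.

Write $\zeta=x+iy$ for the horizontal position and let the height $z$ range over an interval $I$. The BEs on $M=\mathbb C\times I$ are

$$
\frac{Dv}{Dt}+ifv=-\nabla_h p,\qquad \frac{Dw}{Dt}=-p_z+b,\qquad \frac{Db}{Dt}=0,\qquad \nabla\cdot u=0. \tag{1}
$$

Here $u=(v,w)$ is the velocity, $v=u_1+iu_2$, $\nabla_hp=p_x+ip_y$ and $D/Dt=\partial_t+u\cdot\nabla$. The total buoyancy is $b$, and the Coriolis parameter $f$ is a real constant. When $f=b=w=0$ and nothing depends on $z$, Eq. (1) is the (2+1)-dimensional Euler equation (EE).

Starting from Li's Lax pair [2], Lou, Jia, Tang and Huang [1] derived a family of exact vortices of the EE and applied it to Hurricane Katrina. The smooth members of that family (Theorem 4 of [1]) are

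$$
v=c_{0t}+i\,\Omega(|\zeta-c_0|)\,(\zeta-c_0), \tag{2}
$$

with an arbitrary profile $\Omega$ and an arbitrary track $c_0(t)$. The mean of (2) over every circle about $c_0$ is $c_{0t}$, so a moving vortex has infinite energy. In the frame of its eye it is steady. Three-dimensional solutions and the Coriolis force were left in [1] as problems for further study.

Other exact unsteady flows include Ptolemaic vortices and their three-dimensional versions [3], Lagrangian solutions of the BEs with separated variables [4], plane waves [5], and waves on a rigidly moving fluid [6]. Steady solutions of (1) with $w=0$ are studied in [7]. Compactly supported vortices can also be inserted into regions of uniform translation [8] or rigid rotation [9,10]. The last device is the nearest nonlinear precursor of our construction, which can be viewed as a continuous, three-dimensional iteration of it.

At the linear level, Smith and Rosenbluth [11] solved the wavenumber-one problem for a planar vortex by quadrature, and their solution has been used to explain the wobble of a TC eye [12]. The alignment of tilted vortices has been studied by linear theory and simulation [13], and a precessing vortex is known in the quasi-geostrophic approximation [14]. Nonlinear inviscid damping has been proved for small perturbations of certain planar flows [15]. We know of no earlier smooth, finite-energy, exact solution of (1) that describes the precession and alignment of a tilted baroclinic vortex.

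In Sec. II we prove a transformation theorem which produces such solutions from an arbitrary balanced vortex. In Sec. III we apply it to the tilt and the track of a TC. In Sec. IV we prove the converse classification. Section V contains a summary and discussion.

## II. Localized translations of the BEs

All functions are $C^\infty$ unless stated otherwise. For complex numbers we put $\alpha\cdot\beta=\mathrm{Re}(\bar\alpha\beta)$. The horizontal coordinate of a seed solution is

$$Z=rn,\qquad n=e^{i\varphi},\qquad \tau=in.$$

A function is *axisymmetric* if it does not depend on $\varphi$. The differential $d$ acts on the space variables only. For a given $\Omega$ we write

$$k=\Omega^2+f\Omega .$$

**Theorem 1 (Transformation theorem).** *Let $\{v',w',p',b'\}$ solve (1) in the variables $(Z,z,t)$. Let $\Omega$ (real) and $A$ (complex) be time-independent axisymmetric functions on $M$ such that*

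$$
\Omega_rA_z-\Omega_zA_r=0,\qquad \sup_r|A_r|<1\ \text{ for each } z. \tag{3}
$$

*Suppose that $v'=i\Omega Z$ and $w'=0$ wherever $dA\ne0$. Then there are axisymmetric functions $c$ and $h$, unique up to functions of $t$, with*

$$
dc=e^{i\Omega t}\,dA,\qquad dh=m\cdot dc,\qquad\text{where } m=-c_{tt}-ifc_t . \tag{4}
$$

*The map $\Phi_t(Z,z)=(Z+c,z)$ is a diffeomorphism of $M$, and*

$$
v\circ\Phi_t=v'+c_t,\qquad w\circ\Phi_t=w',\qquad b\circ\Phi_t=b',\qquad p\circ\Phi_t=p'+m\cdot Z+h \tag{5}
$$

*defines a solution of (1).*

*Proof.* The first condition in (3) says that $e^{i\Omega t}dA$ is closed. Since $M$ is simply connected, $c$ exists. Differentiating (4) in time gives

$$
dc_t=i\Omega\,dc,\qquad dm=k\,dc. \tag{6}
$$

Hence $d(m\cdot dc)=k\,\mathrm{Re}(d\bar c\wedge dc)=0$, so $h$ exists too.

Since $|c_r|=|A_r|$, the map $Z\mapsto c$ is a contraction in each horizontal plane. Thus $\Phi_t$ is bijective. Its Jacobian is

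$$
J=1+c_r\cdot n=1+\mathrm{Re}\big(\bar A_r\,e^{i(\varphi-\Omega t)}\big)>0, \tag{7}
$$

so it is a diffeomorphism.

The hypothesis on the seed gives $u'\cdot\nabla A=0$ everywhere. Therefore $u'\cdot\nabla c=u'\cdot\nabla c_t=0$. It follows that $\Phi_t$ maps particle paths of $u'$ to particle paths of $u$, and that along corresponding paths

$$\frac{Dv}{Dt}=\frac{Dv'}{Dt}+c_{tt},\qquad \frac{Dw}{Dt}=\frac{Dw'}{Dt},\qquad \frac{Db}{Dt}=0 .$$

The set $\{dA\neq0\}$ is a union of circular seed paths, along which $r$, $z$ and $\varphi-\Omega t$ are constant. Off this set $J=1$. So $J$ is constant along every seed path. The new flow therefore preserves volume, and $\nabla\cdot u=0$.

The two momentum equations together state that

$$dp=-\Big(\frac{Dv}{Dt}+ifv\Big)\cdot d\zeta+\Big(b-\frac{Dw}{Dt}\Big)dz .$$

By the seed equations, the pullback of the right side under $\Phi_t$ is

$$
(\nabla_hp'+m)\cdot(dZ+dc)+p'_z\,dz=dp'+m\cdot dZ+\nabla_hp'\cdot dc+m\cdot dc. \tag{8}
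$$

Where $dc\ne0$, the seed has $\nabla_hp'=kZ$. By (6), then, $\nabla_hp'\cdot dc=Z\cdot dm$ everywhere. Hence (8) equals $d(p'+m\cdot Z+h)$, as required. $\square$

*Remark 1.* If $A$ is constant, there is no condition on the seed and $c=c_0(t)$ is arbitrary. This is the classical time-dependent translation, which produces (2). For nonconstant $A$ the translation varies across the rotating shell $\{dA\ne0\}$, and so it can be confined to a bounded region. Off the shell the seed may be any solution, including an unsteady one with vertical motion.

The natural seeds are the *balanced vortices*

$$
v'=i\Omega Z,\qquad w'=0,\qquad p'=P,\qquad b'=B=P_z,\qquad P_r=rk. \tag{9}
$$

These solve (1) for every axisymmetric $\Omega(r,z)$. The function of $z$ left free in $P$ fixes the background stratification. We denote the velocity of (9) by $U$.

**Theorem 2 (Solution theorem).** *For every balanced vortex (9) and every $A$ satisfying (3), the BEs have the solution*

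$$
\zeta=Z+c,\qquad v=c_t+i\Omega Z,\qquad w=0,\qquad b=B,\qquad p=P+m\cdot Z+h, \tag{10}
$$

*where the right sides are evaluated at $(Z,z,t)$. It is smooth for all real $t$, and its particle paths are $\zeta=Z_0e^{i\Omega t}+c(Z_0,z,t)$. Its velocity gradient and vertical vorticity $\omega$ are given by*

$$
dv=i\Omega\,d\zeta+iZ\,d\Omega,\qquad \omega=2\Omega+\frac{r\Omega_r}{J}. \tag{11}
$$

*In particular, for any smooth $a:\mathbb R\to\mathbb C$ with $\kappa\equiv\sup|a(\Omega)\Omega_r|<1$, one may take*

$$
c=\int_0^{\Omega(r,z)}a(\lambda)\,e^{i\lambda t}\,d\lambda . \tag{12}
$$

*Proof.* Apply Theorem 1 to (9). The first formula in (11) follows from (6). At fixed $z$ we have $n\cdot d\zeta=J\,dr$, so the physical horizontal gradient of $\Omega$ is $\Omega_r n/J$. This gives the second formula. Finally, $A=\int_0^\Omega a\,d\lambda$ satisfies (3) and yields (12). $\square$

In (12) each surface $\Omega=\mathrm{const}$ keeps its shape and spins rigidly about its own vertical axis. These axes move on a continuous system of epicycles. The displacement is linear in $a$, although the Eulerian fields are not, so (12) is a nonlinear superposition rule over the frequencies $\lambda$.

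*Remark 2.* Because $w=0$, the fields (10) also solve the hydrostatic primitive equations. They satisfy the anelastic constraint $\nabla\cdot(\rho_0(z)u)=0$ as well. If nothing depends on $z$ they solve the EE, and their linearization in $A$ is a wavenumber-one disturbance of the kind treated in [11].

## III. Applications to tropical cyclones

The center of the eye at height $z$ is the material point $\gamma(z,t)=c(0,z,t)$. We call the curve $z\mapsto\gamma(z,t)$ the *axis*. Equation (4) gives the exact tilt law

$$
\gamma_z(z,t)=e^{i\Omega(0,z)t}\,\gamma_z(z,0). \tag{13}
$$

At each height the tilt keeps its magnitude and precesses at the local angular velocity of the core. If that velocity varies with height, the axis winds into an ever tighter helix.

An elementary example on $z\ge0$, with $\Omega_0>0$ and $f\geq0$, is the warm-core vortex

$$
\Omega=\Omega_0e^{-r^2/L^2-z/H},\qquad P=\frac{N^2z^2}{2}-\frac{L^2}{4}(\Omega^2+2f\Omega),\qquad B=N^2z+\frac{L^2}{2H}(\Omega^2+f\Omega).
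$$

Its radius of maximum wind is $r_m=L/\sqrt2$. Taking the constant $a=\ell/\Omega_0$ in (12) gives

$$
c=\ell\,\frac{e^{i\Omega t}-1}{i\Omega_0t},\qquad \gamma(z,0)=\ell e^{-z/H},\qquad \gamma(0,t)=\ell\,e^{i\Omega_0t/2}\,\frac{\sin(\Omega_0t/2)}{\Omega_0t/2}. \tag{14}
$$

Here $\kappa<1$ means $|\ell|<\sqrt e\,r_m$, so the initial displacement may exceed the radius of maximum wind. The kinetic energy is finite. The eye at the ground makes loops of decreasing size while the vortex becomes upright.

The same relaxation occurs for every compactly supported vortex.

**Theorem 3 (Alignment theorem).** *Let $I=[0,H]$ or $I=\mathbb R$. Let $\Omega$ have compact support $K\subset M$, and let $c$ be given by (12) with $0<\kappa<1$. Then the solution (10) coincides with the balanced vortex outside $K$, its velocity gradient is bounded uniformly in time, and*

$$
\sup_M\big(|c|+|u-U|+|b-B|\big)\le \frac{C}{|t|}. \tag{15}
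$$

*Moreover, for every real $s\ge0$ there is a constant $C_s$ such that, for all large $|t|$,*

$$
C_s^{-1}|t|^{s-1}\le\|u(t)-U\|_{H^s(M)}\le C_s|t|^{s-1}. \tag{16}
$$

*Proof.* Outside $K$ we have $c=m=0$, and we may take $h=0$ there because $h$ is a function of $\Omega$ and $t$. Thus $\Phi_t$ is the identity outside $K$ and maps $K$ onto itself.

One integration by parts in (12) gives $|c|+|c_t|\le C/|t|$. For $X=(Z,z)$,

$$
(u-U)(\Phi_tX)=c_t+U(X)-U(\Phi_tX),\qquad (b-B)(\Phi_tX)=B(X)-B(\Phi_tX).
$$

Since $U$ and $B$ are Lipschitz on $K$, Eq. (15) follows.

Call a function *oscillatory* if it has the form $G(X,\Omega(X)t)$, where $G(X,\vartheta)$ is smooth and $2\pi$-periodic in $\vartheta$. Such a function is bounded on $K$ uniformly in $t$. The Jacobian matrix of $\Phi_t$ is

$$\mathrm{Id}+a(\Omega)e^{i\vartheta}\otimes\nabla\Omega,\qquad \vartheta=\Omega t,$$

and its determinant is at least $1-\kappa$ for every $\vartheta$. Its inverse is therefore oscillatory, and the physical gradient of $\Omega$ is $\nabla\Omega/J$. Consequently the physical gradient of an oscillatory function $G$ is

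$$
t\,G_\vartheta\,\frac{\nabla\Omega}{J}+\text{an oscillatory function}. \tag{17}
$$

By (11), $\nabla u$ is oscillatory. Induction using (17) gives $|\nabla^ju|\le C_j(1+|t|)^{j-1}$ for $j\ge1$. Together with (15), this proves the upper bound in (16) for integers $s\ge0$. Interpolation gives it for all $s\geq0$.

For the lower bound, apply (17) to the vorticity in (11), with $J=1+\Omega_r\mathrm{Re}(\bar a e^{i(\varphi-\vartheta)})$. This gives

$$
|\nabla\omega|=|t|\,\frac{r\,\Omega_r^2\,|\nabla\Omega|}{J^3}\,\Big|\mathrm{Im}\big(\bar a(\Omega)e^{i(\varphi-\Omega t)}\big)\Big|+O(1).
$$

Both the coefficient of $|t|$ and the volume element $J\,r\,dr\,d\varphi\,dz$ depend on $\varphi$ and $t$ only through $\varphi-\Omega t$. The $L^2$ norm of that coefficient is therefore independent of $t$. It is positive because $\kappa>0$. This proves the lower bound for $s=2$.

For $s\ne2$, take $j=3$ if $s<2$ and $j=0$ if $s>2$. Write $2=\theta s+(1-\theta)j$ with $0<\theta<1$. Interpolation gives

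$$
C^{-1}|t|\le\|u-U\|_{H^2}\le C\,\|u-U\|_{H^s}^{\theta}\,|t|^{(j-1)(1-\theta)},
$$

which is the lower bound in (16). $\square$

**Corollary 1.** *Every nonzero balanced vortex with compactly supported velocity is nonlinearly unstable in $H^s$ for each $s>1$, whatever the value of $f$ and the stratification. The instability is realized by global smooth solutions.*

*Proof.* Since $\Omega_r\not\equiv0$, Theorem 3 applies to every small constant $a\ne0$. As $a\to0$, the initial perturbations of $u$ and $b$ tend to zero in every $H^s$. By (16), each of these solutions is unbounded in $H^s$ for $s>1$. $\square$

*Remark 3.* The tilt in Theorem 3 need not be small. Suppose that $\Omega(0,z)>0$ and $\Omega_z(0,z)\ne0$ on $[0,H]$. Then every smooth initial axis can be written as $\int_0^{\Omega(0,z)}a\,d\lambda$ with $a$ smooth. The condition $\kappa<1$ holds once $\Omega(r,z)$ is replaced by $\Omega(r/L,z)$ with $L$ large enough.

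For the vortices (2), the eye moves with the background wind, and this relation was used in [1] to predict tracks. In the larger family the background wind does not determine the track.

**Theorem 4 (Track theorem).** *Let $\gamma_*:[0,H]\times[0,T]\to\mathbb C$ be continuous, and let $\delta>0$ and $\Omega_*>0$. There is a time-periodic solution (10) on $\mathbb C\times[0,H]$, at rest outside a fixed compact set and with $0\le\Omega\le\Omega_*$, whose axis satisfies*

$$|\gamma(z,t)-\gamma_*(z,t)|\le\delta\qquad\text{on }[0,H]\times[0,T].$$

*Proof.* The functions $e^{i\lambda t}$ with rational $\lambda\in(0,\Omega_*)$ span a dense subspace of $C[0,T]$. Indeed, a measure annihilating them has an entire Fourier transform with accumulating zeros, so it vanishes. Approximate $\gamma_*$ in this span at finitely many heights and interpolate linearly in $z$. We obtain finitely many such rationals $\lambda_l$ and continuous functions $g_l$ with

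$$\Big|\gamma_*-\sum_l g_l(z)e^{i\lambda_lt}\Big|\le\delta/2 .$$

Choose $0=z_0<\dots<z_q=H$ so that on each $[z_{j-1},z_j]$ the oscillations of the $g_l$ sum to at most $\delta/4$. Put

$$z_{-1}=-1,\qquad \alpha_{0l}=g_l(0),\qquad \alpha_{jl}=g_l(z_j)-g_l(z_{j-1})\quad(j\ge1).$$

For $0\le j\le q$, choose disjoint closed intervals $I_{jl}\subset(z_{j-1},z_j)$. Choose smooth $\rho_{jl}\ge0$ of integral one supported in $I_{jl}$. Finally, choose a smooth $\Lambda:\mathbb R\to[0,\Omega_*]$ that equals $\lambda_l$ on each $I_{jl}$ and vanishes on $(-\infty,-1]$.

With $S=z-r^2/L^2$, define

$$
\Omega=\Lambda(S),\qquad c=\sum_{j,l}\alpha_{jl}\,e^{i\lambda_lt}\int_{-1}^{S}\rho_{jl}(s)\,ds,\qquad A=c|_{t=0}.
$$

Then $dc=e^{i\Omega t}dA$. The first condition in (3) holds because $\Omega$ and $A$ are both functions of $S$. Both $\Omega$ and $c$ vanish for $r\ge L\sqrt{H+1}$. Hence

$$|A_r|\le \frac{2\sqrt{H+1}}{L}\,\max\Big|\sum_{j,l}\alpha_{jl}\rho_{jl}\Big|,$$

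which is less than one for large $L$. Theorem 2 now gives a solution. It is periodic in time because the $\lambda_l$ are rational.

On the axis $S=z$, so $\gamma(z_j,t)=\sum_lg_l(z_j)e^{i\lambda_lt}$. Between consecutive nodes, each of $\gamma$ and $\sum_l g_le^{i\lambda_lt}$ differs from its value at the lower node by at most $\delta/4$. The total error is at most $\delta$. $\square$

By periodicity, these flows are stably stratified at all times if the background buoyancy is $N^2z$ with $N$ large enough.

## IV. Completeness of the solution family

We now assume only that the flow carries circles into circles, and deduce the form of the solution.

By a *circle family* we mean a smooth axisymmetric function $c(Z,z,t)$ for which $\Phi_t(Z,z)=(Z+c,z)$ is a diffeomorphism. Time ranges over an open interval containing $0$. The circles of the family are the images of the circles $|Z|=r$ at height $z$. The Jacobian $J=1+c_r\cdot n$ never vanishes and has mean one in $\varphi$, so $|c_r|<1$.

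The main step concerns a single horizontal plane.

**Theorem 5 (Rigidity theorem).** *Suppose that a moving disc in a smooth planar Euler flow is filled by a family of material circles, with radii $0\le r<R$. Then each circle rotates rigidly at a constant rate $\Omega(r)$, and*

$$
v\circ\Phi_t=c_t+i\Omega Z,\qquad c_{rt}=i\Omega\,c_r. \tag{18}
$$

*Proof.* We use only incompressibility and the transport of vorticity, so a constant Coriolis force has no effect on the argument.

*Step 1: the equations in the coordinates $(r,\varphi,t)$.* Put $q=c_r$. Since the circles are material, $v=c_t+rW\tau$, where $W$ is the rate of change of $\varphi$ along particle paths. The field $rW\tau$ is smooth in $Z$ and tangent to all the circles, so it vanishes at $Z=0$. Hence $W$ is bounded near $r=0$.

The area element is $rJ\,dr\,d\varphi$, so incompressibility reads $J_t+(JW)_\varphi=0$. Thus $JW=\mu(r,t)+q_t\cdot\tau$, where $\mu$ is the mean of $JW$ and is bounded near $r=0$. Equivalently,

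$$
W=\mu+\frac{g\cdot\tau}{J},\qquad g=q_t-i\mu q. \tag{19}
$$

We have

$$v\cdot d\zeta=\big[c_t\cdot(q+n)+rW\,q\cdot\tau\big]dr+\big[r\,c_t\cdot\tau+r^2W\big]d\varphi .$$

Taking the exterior derivative and using $J_\varphi=q\cdot\tau$ gives

$$
\omega J=q_t\cdot\tau+\mathcal LW,\qquad \mathcal LF\equiv2F+rF_r-(FJ_\varphi)_\varphi . \tag{20}
$$

The vorticity equation is

$$
\omega_t+W\omega_\varphi=0. \tag{21}
$$

We claim that $g\equiv0$. If $q$ vanishes on an open set of $(r,t)$, then so does $g$. It therefore suffices to show that the open set

$$O=\{(r,t):\ 0<r<R,\ g\ne0,\ q\ne0\}$$

is empty. Suppose that it is not.

*Step 2: on $O$, the vorticity is independent of $\varphi$.* Replace $\bar n$ by $1/n$, so that $J$, $W$ and $\omega$ become rational functions of a complex variable $n$, with $\partial_\varphi=in\partial_n$. Equations (20) and (21) remain valid.

Since $0<|q|<1$, the function $J=1+(\bar qn+q/n)/2$ has two simple zeros $n_\pm$, both off the unit circle. In contrast, for $\alpha\ne0$ the functions $\alpha\cdot n$ and $\alpha\cdot\tau$ vanish only on the unit circle. By (19), $W$ therefore has a simple pole at each of $n_\pm$. By (20), $\omega$ is finite at $0$ and $\infty$. Its only possible poles are $n_\pm$, of order at most three.

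Let $j$ be the largest pole order of $\omega$ occurring anywhere on $O$, and suppose that $j\ge1$. Then $\omega J^j$ is a Laurent polynomial in $n$ throughout $O$, so $\omega_t$ has poles of order at most $j+1$. At a point where the order $j$ is attained, $W\omega_\varphi$ has a pole of order $j+2$. This contradicts (21). Thus $\omega$ has no poles and is independent of $n$.

*Step 3: equations in $r$ on $O$.* The double poles on the right side of (20) come from the term $(g\cdot\tau)(J_\varphi^2-rJ_r)/J^2$, and they must vanish. At $n_\pm$ we have

$$q\cdot n=-1,\qquad J_\varphi^2=|q|^2-(q\cdot n)^2=|q|^2-1 .$$

Therefore $[rq_r-(1-|q|^2)q]\cdot n$ vanishes off the unit circle, which forces $rq_r=(1-|q|^2)q$. Writing $q=\varepsilon e^{i\chi}$ locally, with $\varepsilon>0$, we get

$$
\chi_r=0,\qquad r\varepsilon_r=\varepsilon(1-\varepsilon^2). \tag{22}
$$

Put $\vartheta=\varphi-\chi$, $\nu=\mu-\chi_t$ and $\beta=\varepsilon_t$. Then

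$$
J=1+\varepsilon\cos\vartheta,\qquad q_t\cdot\tau=\chi_t\varepsilon\cos\vartheta-\beta\sin\vartheta,\qquad W=\chi_t+\frac{\nu-\beta\sin\vartheta}{J}.
$$

Using (22) and $(\sin\vartheta/J)_\vartheta=(\cos\vartheta+\varepsilon)/J^2$, one finds

$$
\mathcal L1=1+J,\qquad \mathcal L\Big(\frac1J\Big)=\frac{2+\varepsilon^2}{J},\qquad \mathcal L(FG)=G\,\mathcal LF+F(rG_r-J_\varphi G_\varphi).
$$

Hence (20) becomes

$$
(\omega-2\chi_t)J=-2\beta\sin\vartheta+\frac{r\nu_r+(2+\varepsilon^2)\nu-\big[r\beta_r+(1+\varepsilon^2)\beta\big]\sin\vartheta}{J}. \tag{23}
$$

The numerator must vanish at both $n_\pm$. There $\sin\vartheta$ takes opposite nonzero values, so the numerator vanishes identically. The part of (23) that is odd in $\vartheta$ then gives $\beta=0$. Consequently $g=-i\nu q$ and $r\nu_r=-(2+\varepsilon^2)\nu$. With (22), this yields

$$
rg_r=-(1+2\varepsilon^2)\,g. \tag{24}
$$

*Step 4: continuation to the center.* By (22) and (24), both $\varepsilon/r$ and $r|g|$ are nonincreasing in $r$ on $O$. Start at a point of $O$ and decrease $r$ with $t$ fixed. Neither $q$ nor $g$ can vanish at a positive radius, so the whole segment down to $r=0$ lies in $O$. On it $|g|\ge C/r$ with $C>0$. But $g=q_t-i\mu q$ is bounded near $r=0$. This contradiction proves that $g\equiv0$.

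Now $W=\mu$ and $q_t=i\mu q$. The circulation $2\pi r^2\mu$ around a material circle is conserved, so $\mu=\Omega(r)$. $\square$

The non-rigid case in Step 3 does occur locally. An example is the flow around two opposite point vortices held fixed, whose streamlines are circles of Apollonius. Step 4 shows that smoothness at the center excludes this case.

**Theorem 6 (Completeness theorem).** *Let a smooth solution of (1) on $M$ have $w=0$. Suppose that it admits a circle family whose circles are material and on each of which $b$ is constant. Suppose also that $c=0$ and $v=0$ for $r\ge R$. Then the solution is given by (10), for some balanced vortex and some $A$ satisfying (3). Conversely, every solution (10) has $w=0$ and a family of material circles on which $b$ is constant.*

*Proof.* The converse is contained in Theorem 2.

For the direct statement, Theorem 5 applies at each height and gives (18) with $\Omega=\Omega(r,z)$. The field $i\Omega Z$ is smooth. Restricting it to real $Z$ shows that $\Omega$ extends to a smooth even function of $r$. By Whitney's theorem [16], $\Omega$ is a smooth function of $(r^2,z)$, and hence is smooth on $M$. Conservation of $b$ gives $b\circ\Phi_t=B(r,z)$.

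Define $m$ as in (4). The momentum equations give $\nabla_hp=m+kZ$ and $p_z=B$. Therefore

$$
d(p\circ\Phi_t)=(m+krn)\cdot(n+c_r)\,dr+r\,m\cdot\tau\,d\varphi+\big[(m+krn)\cdot c_z+B\big]dz .
$$

Equality of the mixed derivatives in $(r,\varphi)$ and in $(z,\varphi)$ gives $m_r=kc_r$ and $m_z=kc_z$. With these relations, equality of the mixed derivatives in $(r,z)$ becomes

$$
rk_z-B_r+r\,n\cdot(k_zc_r-k_rc_z)=0 .
$$

This holds for every direction $n$, so

$$
B_r=rk_z,\qquad (2\Omega+f)(\Omega_zc_r-\Omega_rc_z)=0. \tag{25}
$$

The first equation says that $rk\,dr+B\,dz=dP$ for some $P$. Thus $\Omega$ and $B$ form a balanced vortex.

The second equation implies

$$
\Omega_zc_r-\Omega_rc_z=0 \tag{26}
$$

everywhere. Indeed, (26) holds by continuity on the closure of $\{2\Omega+f\ne0\}$, and on the complement of that closure $d\Omega=0$.

Finally, put $Y=c_{zt}-i\Omega c_z$. Differentiating $c_{rt}=i\Omega c_r$ in $z$ and using (26), we find

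$$Y_r=i(\Omega_zc_r-\Omega_rc_z)=0 .$$

Since $Y=0$ for $r\ge R$, it vanishes identically. Hence $dc_t=i\Omega\,dc$, that is, $dc=e^{i\Omega t}dA$ with $A=c|_{t=0}$.

Equation (26) is the first condition in (3). The second holds because $|A_r|<1$ and $A_r=0$ for $r\ge R$. So $u$ and $b$ agree with (10), and they determine $p$ up to a function of $t$. $\square$

*Remark 4.* The circles are automatically material if a transported scalar is constant on each of them and has nonzero $r$-derivative on a dense set. In that case $Dr/Dt$ is the same all around each circle, and conservation of the enclosed area forces it to vanish. In particular, Theorem 6 applies when the circles are simply the nondegenerate horizontal contours of $b$.

Theorem 5 also identifies the place of the vortices of [1] within the family.

**Corollary 2.** *Suppose that the vorticity of a smooth planar Euler flow is constant on each circle of a circle family filling a disc, and that $\omega_r\ne0$ on a dense set. Then the flow in that disc has the form (2).*

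*Proof.* By Remark 4, Theorem 5 applies. Equation (20) then gives $\omega=2\Omega+r\Omega_r/J$. This is independent of $\varphi$ only if $\Omega_rc_r=0$. On an open set where $c_r\ne0$ we would have $\Omega_r=0$, and hence $\omega_r=0$. Therefore $c_r\equiv0$. $\square$

## V. Summary and discussion

The translation that moves the planar vortices of [1] can be applied shell by shell, and in this form it remains exact for the three-dimensional rotating stratified equations. Each balanced vortex yields global unsteady solutions containing an arbitrary complex function (Theorem 2). These give finite-amplitude alignment with sharp rates in all Sobolev norms (Theorem 3) and finite-energy eyes that approximate any track and tilt (Theorem 4). They exhaust the horizontal flows with circular material isentropic contours that are at rest far away (Theorem 6).

The results have limits. Theorem 3 describes an invariant family of perturbations and does not assert stability under general perturbations, which can excite vertical motion. The buoyancy is essential to the three-dimensional construction, since it balances the vertical variation of the pressure. The singular point-vortex and source terms of [1] are not treated, and neither are viscosity, heating or the variation of $f$ with latitude. Whether an exact construction of this kind survives any of these effects remains open.

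## References

[1] S. Y. Lou, M. Jia, X. Y. Tang and F. Huang, *Vortices, circumfluence, symmetry groups and Darboux transformations of the (2+1)-dimensional Euler equation*, arXiv:0803.0111.

[2] Y. Li, J. Math. Phys. **42**, 3552 (2001).

[3] A. A. Abrashkin and E. I. Yakubovich, Sov. Phys. Dokl. **29**, 370 (1984); E. I. Yakubovich and D. A. Zenkovich, J. Fluid Mech. **443**, 167 (2001).

[4] T. Saleva and J. Tuomela, *A method for finding exact solutions to the 2D and 3D Euler–Boussinesq equations in Lagrangian coordinates*, arXiv:2309.09692.

[5] A. Prugger and J. D. M. Rademacher, *Explicit superposed and forced plane wave generalized Beltrami flows*, arXiv:2003.07824.

[6] P. Heslin and S. C. Preston, *Exact non-stationary solutions of the Euler equations in two and three dimensions*, arXiv:2602.13929.

[7] *Baroclinic equivalent and nonequivalent barotropic modes for rotating stratified flows*, arXiv:0902.2527; C. Sun, *Geometric structure of pseudo-plane quadratic flows*, arXiv:1701.06647.

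[8] N. Crouseilles and E. Faou, arXiv:1203.3565; A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, arXiv:2209.09812.

[9] T. D. Drivas and T. M. Elgindi, EMS Surv. Math. Sci. **10**, 1 (2023).

[10] A. Enciso, A. J. Fernández and D. Ruiz, *Uniformly rotating Euler flows with compactly supported velocity*, arXiv:2511.12293.

[11] R. A. Smith and M. N. Rosenbluth, Phys. Rev. Lett. **64**, 649 (1990).

[12] D. S. Nolan, M. T. Montgomery and L. D. Grasso, J. Atmos. Sci. **58**, 3243 (2001).

[13] D. A. Schecter, M. T. Montgomery and P. D. Reasor, J. Atmos. Sci. **59**, 150 (2002); P. D. Reasor, M. T. Montgomery and L. D. Grasso, J. Atmos. Sci. **61**, 3 (2004).

[14] A. Viúdez, J. Fluid Mech. **890**, R1 (2020).

[15] J. Bedrossian and N. Masmoudi, Publ. Math. IHÉS **122**, 195 (2015); A. D. Ionescu and H. Jia, Comm. Pure Appl. Math. **75**, 818 (2022).

[16] H. Whitney, *Differentiable even functions*, Duke Math. J. **10**, 159 (1943).
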